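\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Weak and Strong Universality]{Weak and Strong Universality for Graphs with Forbidden Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherlin and Shelah (2007) suggested that if the countable graphs omitting a finite connected subgraph $C$ have a universal element for the subgraph relation, then they also have one for the induced subgraph relation. They further suggested that, outside one family of trees, this happens only when the associated algebraic closure is locally finite. We prove both statements whenever every edge of $C$ is in a triangle. More generally, for any finite set of such forbidden graphs, a weakly universal graph exists if and only if an $\aleph_0$-categorical strongly universal graph exists.

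We apply this theorem to the classification of the graphs $C$ that admit a universal graph. Suppose that $C$ does, and that its blocks are complete. We show that its blocks of order at least 5 form disjoint block paths, as the Pathlike Conjecture predicts, and that its blocks of order at least 6 are pairwise disjoint. The number 6 is best possible.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Let $\CC$ be a non-empty finite set of finite connected graphs, each with at least one edge. A graph\footnote{All graphs are simple and countable (possibly finite).} is \emph{$\CC$-free} if none of its subgraphs is isomorphic to a member of $\CC$. A $\CC$-free graph $U$ is \emph{weakly universal} if every $\CC$-free graph is isomorphic to a subgraph of $U$, and \emph{strongly universal} if every $\CC$-free graph is isomorphic to an induced subgraph of $U$. We write $C$ in place of $\{C\}$.

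Universal graphs are a meeting point of graph theory and model theory. Rado~\cite{Rado} constructed one for the class of all graphs, and Henson~\cite{Henson} constructed one for the $K_n$-free graphs. Other forbidden subgraphs have been studied since the work of Komj\'ath and Pach~\cite{KP}. Universal graphs are rare, and the known cases follow no obvious pattern. For example, if $C$ consists of $K_m$ and $K_n$ sharing one vertex, then a universal $C$-free graph exists exactly when $\min\{m,n\}\leq5$ and $(m,n)\neq(5,5)$~\cite{CT}.

\subsection{Weak versus Strong Universality}

Cherlin, Shelah and Shi~\cite{CSS} associated an algebraic closure operator with $\CC$. We call $\CC$ \emph{tame} if this operator is locally finite; Section~\ref{Closed} gives a combinatorial definition. They proved that if $\CC$ is tame then there is a strongly universal graph, and hence a weakly universal graph. This paper concerns the converse.

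\smallskip
\emph{Does the existence of a weakly universal graph imply the existence of a strongly universal graph? Does it imply tameness?}
\smallskip

Cherlin and Shelah~\cite[Sections~1 and~2]{CS07} raised both questions for a single forbidden graph. They expected a positive answer to the first, while noting that they had no theoretical reason for it. The second has a negative answer for \emph{near-paths}, the trees obtained by adding a pendant edge at an internal vertex of a path. They suggested that these may be the only exceptions. Our main theorem answers both questions, for any finite number of forbidden graphs, when no forbidden graph has an edge outside a triangle.

\begin{thm}
\label{Main}
Suppose that every edge of every graph in $\CC$ is in a triangle. Then the following are equivalent:
\begin{enumerate}[(a)]
\item there is a weakly universal $\CC$-free graph;
\item there is a strongly universal $\CC$-free graph;
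\item there is an $\aleph_0$-categorical strongly universal $\CC$-free graph;
\item $\CC$ is tame.
\end{enumerate}
\end{thm}

The new implication is (a) $\Rightarrow$ (d), which is proved in Section~\ref{Forcing}. The strategy comes from Huynh, Mohar, \v{S}\'amal, Thomassen and Wood~\cite{HMSTW}, who strengthened a theorem of Pach~\cite{Pach} by showing that a graph containing all planar graphs has an infinite clique minor. They add edges to a rigid graph, the grid, in uncountably many ways. In a countable host the resulting copies are forced to overlap. Their differences then appear as `jumps' on a single copy, and the jumps produce a clique minor. We show that any failure of tameness supplies a graph that can take the place of the grid. This graph is rigid only up to a bounded number of choices per vertex. We compensate by adding so many jumps that they produce a complete subgraph.

\subsection{Forbidden Graphs with Large Blocks}

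A \emph{block graph} is a finite connected graph whose blocks are complete. A \emph{block path} is a finite connected graph in which no vertex is in three blocks and no block contains three cut-vertices. Cherlin and Shelah~\cite{CS16} made two conjectures about a graph $C$ that admits a universal $C$-free graph. The Solidity Conjecture says that $C$ is a block graph. The Pathlike Conjecture says that $C$ is obtained from a block path by attaching at most one path at each vertex. They proved that a block path admitting a weakly universal graph is a block graph. Since every edge of a bridgeless block graph is in a triangle, we obtain:

\begin{cor}
Conditions (a)--(d) are equivalent for every bridgeless block graph and for every bridgeless block path.
\end{cor}

Theorem~\ref{Main} also simplifies non-existence proofs. These usually require uncountably many pairwise incompatible $\CC$-free graphs. It now suffices to find one $\CC$-free graph that witnesses the failure of tameness. In Section~\ref{Large} we use this to prove the following, where $C$ may have bridges.

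\begin{thm}
\label{Blocks}
Let $C$ be a block graph for which there is a weakly universal $C$-free graph. Then:
\begin{enumerate}[(a)]
\item no vertex of $C$ is in three blocks of order at least $4$;
\item each component of the union of the blocks of order at least $5$ is a block path;
\item the blocks of order at least $6$ are pairwise disjoint.
\end{enumerate}
\end{thm}

In particular, the Pathlike Conjecture holds for block graphs whose blocks all have order at least 5. Part (c) and Henson's theorem give a complete classification when the blocks are larger.

\begin{cor}
\label{Six}
Let $C$ be a block graph whose blocks all have order at least $6$. There is a weakly (or strongly) universal $C$-free graph if and only if $C$ is complete.
\end{cor}

The graph formed by $K_5$ and $K_6$ sharing one vertex shows that 6 cannot be replaced by 5 in Theorem~\ref{Blocks}(c) or in Corollary~\ref{Six}.

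We stress that these results do not settle the questions of Cherlin and Shelah in full. We do not prove the equivalence of weak and strong universality for forbidden graphs with an edge in no triangle, and we do not prove the Pathlike Conjecture in general.

\subsection{Related work}

Weak and strong universality were previously known to agree in cases where both had been determined explicitly. F\"uredi and Komj\'ath~\cite{FK} treated 2-connected forbidden graphs, and their argument extends to finite sets of such graphs (see~\cite{CS07}). Cherlin and Tallgren~\cite{CT} treated two complete graphs sharing a vertex. Cherlin and Shelah~\cite{CS07} treated trees, using the positive results of~\cite{KMP,CT}. See~\cite{Cherlin} for a survey. The negative results in these papers are proved by building a rigid graph suited to $C$ and decorating it in incompatible ways. Theorem~\ref{Main} provides the decoration in general, and applies where the list of favourable constraints is unknown.

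The closest earlier work to Theorem~\ref{Blocks} is~\cite{CT}, which contains the case of two blocks, and a preprint of Cherlin and Shelah~\cite{CS14}, which studies bridgeless block paths in detail. We claim no novelty for Theorem~\ref{Blocks}(c) when $C$ is a bridgeless block path. Lemma~\ref{Threshold} below is a variant of the pruning method of~\cite{CS07,CS16}.

Sunflowers are a standard tool for analysing algebraic closure~\cite{CT}. A counting version of the argument of~\cite{HMSTW} was given, for finite planar graphs, by Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek~\cite{BEGHRW}.

\section{Preliminaries}

This section fixes notation (Section~\ref{Definitions}) and states the results that we need about algebraic closure (Section~\ref{Closed}).

\subsection{Definitions}
\label{Definitions}

A \emph{homomorphism} is a map between vertex-sets that sends edges to edges. An \emph{embedding} is an injective homomorphism, and a \emph{copy} of $H$ in $G$ is a subgraph of $G$ isomorphic to $H$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices.

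A \emph{block} of a graph is a maximal 2-connected subgraph or a bridge. We identify a complete block with its vertex-set. A \emph{leaf block} is a block containing exactly one cut-vertex. Distinct blocks $B$ and $B'$ of a connected graph share at most one vertex, and some vertex of $B$ lies on every path from $B$ to $B'$.

A \emph{sunflower} is a family of sets in which all pairs have the same intersection, called the \emph{core}. Erd\H{o}s and Rado~\cite{ER} proved that every family of more than $s!\,p^s$ sets of size $s$ contains a sunflower with $p+1$ members.

\subsection{Closed Sets}
\label{Closed}

Let $G$ be a $\CC$-free graph and let $X\subseteq V(G)$. An \emph{$X$-folding} is a homomorphism $h$ from some $C\in\CC$ to $G$, such that any two distinct vertices with the same image lie in distinct components of $C-h^{-1}(X)$. In particular, their common image is not in $X$. We say $X$ is \emph{closed} if there is no $X$-folding. We say $\CC$ is \emph{tame} if, in every $\CC$-free graph, every finite set of vertices is contained in a finite closed set.

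An $X$-folding of $C$ exists if and only if $C$ embeds in the graph formed by $|V(C)|$ copies of $G$ glued along $X$. Indeed, given a folding, send the components of $C-h^{-1}(X)$ to distinct copies; given an embedding, project it to $G$.

A $\CC$-free graph $G$ is \emph{existentially complete} if the following holds whenever $G$ is an induced subgraph of a $\CC$-free graph $G'$: for all finite sets $A\subseteq V(G)$ and $A'\subseteq V(G')$ with $A\subseteq A'$, some isomorphism from $G'[A']$ to an induced subgraph of $G$ fixes $A$ pointwise. We use the following results from~\cite[Theorems~1--3 and Lemma~5]{CSS}.

\begin{thm}[\cite{CSS}]
\label{CSSThm}
\mbox{}
\begin{enumerate}[(a)]
\item Every $\CC$-free graph is an induced subgraph of an existentially complete $\CC$-free graph.
\item A set of vertices in an existentially complete $\CC$-free graph is algebraically closed if and only if it is closed.
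\item If finite sets have finite algebraic closure in every existentially complete $\CC$-free graph, then there is only one such graph up to isomorphism, and it is $\aleph_0$-categorical and strongly universal.
\end{enumerate}
\end{thm}

If $G$ is a subgraph of a $\CC$-free graph $G'$ and $X$ is closed in $G'$, then $X\cap V(G)$ is closed in $G$. So by Theorem~\ref{CSSThm}(a), tameness need only be checked in existentially complete graphs. By Theorem~\ref{CSSThm}(b), tameness is therefore the same as local finiteness of algebraic closure.

\section{Forcing a Forbidden Subgraph}
\label{Forcing}

This section proves Theorem~\ref{Main}. Section~\ref{Rigidity} shows that the position of a non-closed set nearly determines the position of one more vertex. Section~\ref{Jumps} shows how to choose jumps that rule out almost all members of a given set of embeddings. The two are combined in Section~\ref{MainProof}. Throughout, $t$ is the maximum order of a graph in $\CC$. Thus every $\CC$-free graph is $K_t$-free.

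\subsection{Rigidity Lemma}
\label{Rigidity}

It is essential that the bound in the next lemma does not depend on $X$.

\begin{lem}[Rigidity Lemma]
\label{RigidityLemma}
There is an integer $K$, depending only on $t$, with the following property. Let $G$ be an existentially complete $\CC$-free graph, and let $X\subseteq V(G)$ be finite and not closed. Then there is a vertex $y\in V(G)\setminus X$ such that, for every $\CC$-free graph $U$ and every map $\alpha:X\to V(U)$, the embeddings of $G$ in $U$ that extend $\alpha$ take at most $K$ values at $y$.
\end{lem}

\begin{proof}
Let $s:=t+t2^t$ and $K:=s\,(s!)^{s+1}$. Fix $C\in\CC$ that has an $X$-folding, and choose an $X$-folding $h$ of $C$ whose image $Y$ is as large as possible. Since $G$ is $\CC$-free, there are distinct vertices $a,b$ of $C$ with $h(a)=h(b)$. Let $y:=h(a)$, so $y\notin X$. Let $D$ be the component of $C-h^{-1}(X)$ containing $a$, so $b\notin V(D)$.

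Consider a set $W$ with $X\cap Y\subseteq W\subseteq Y\setminus\{y\}$. For $v\in W$ let $v':=v$, and for $v\in Y\setminus W$ let $v'$ be a new vertex. Let $G_W$ be obtained from $G$ by adding the new vertices, and the edge $u'v'$ for each edge $uv$ of $G[Y]$. Then $G$ is an induced subgraph of $G_W$.

We claim that $G_W$ is not $\CC$-free. Suppose it is. By existential completeness, we may then take the new vertices $v'$ to be distinct vertices of $G-(X\cup Y)$, with all the edges $u'v'$ present in $G$. Let $g(x):=h(x)'$ for $x\in V(D)$, and let $g(x):=h(x)$ for every other vertex $x$ of $C$. Every neighbour of $D$ outside $D$ is mapped by $h$ into $X\cap Y\subseteq W$, so $g$ is a homomorphism to $G$. Moreover, $g^{-1}(X)=h^{-1}(X)$, and any two vertices identified by $g$ are identified by $h$. So $g$ is an $X$-folding. Since $g(a)\neq g(b)$, its image is larger than $Y$. This contradiction proves the claim.

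For each such $W$, fix a copy $C_W$ in $G_W$ of a member of $\CC$. Let $Z$ consist of $Y$ and all vertices of $G$ that lie in some $C_W$. Then $|Z|\leq s$.

Suppose that there are $K+1$ embeddings $\phi$ of $G$ in $U$ that extend $\alpha$ and have distinct values at $y$. Since $y\in Z$, at most $s$ of them give the same set $\phi(Z)$. So there are more than $(s!)^{s+1}$ distinct sets $\phi(Z)$, and $s!+1$ of these form a sunflower. There are at most $s!$ injections from its core to $Z$. Hence two of the corresponding embeddings, $\phi$ and $\psi$, have the same inverse on the core. It follows that
\begin{equation}
\label{Aligned}
\text{if } u,v\in Z \text{ and } \phi(u)=\psi(v), \text{ then } u=v.
\end{equation}
Let $W:=\{v\in Y:\phi(v)=\psi(v)\}$. Then $X\cap Y\subseteq W\subseteq Y\setminus\{y\}$. Map each $u\in Z$ to $\phi(u)$, and each new vertex $v'$ of $G_W$ to $\psi(v)$. This map is injective by \eqref{Aligned}. It sends edges to edges because $\phi$ and $\psi$ agree on $W$. So it embeds $C_W$ in $U$, which is a contradiction.
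\end{proof}

\subsection{Choosing Jumps}
\label{Jumps}

A single well-chosen edge rules out a fixed proportion of any family of $K_t$-free graphs. The next lemma repeats this observation without creating a triangle.

\begin{lem}
\label{JumpLemma}
For every integer $L\geq2$ there is an integer $m\geq1$ with the following property. Let $V_1,\dots,V_t$ be disjoint sets of size $m$, with union $V$. Let $(F_\phi:\phi\in\Phi)$ be a finite family of $K_t$-free graphs with vertex-set $V$. Then there is a triangle-free graph $J$ with vertex-set $V$, in which each $V_p$ is independent, such that $J\subseteq F_\phi$ for at most $L^{-m}|\Phi|$ elements $\phi\in\Phi$.
\end{lem}

\begin{proof}
Choose an integer $d\geq1$ with $(1-t^{-2})^d\leq 1/L$, and let $m:=12td^2$. Starting with no edges, we add $dm$ edges to $J$ one at a time. We maintain that $J$ is triangle-free, has maximum degree at most $2d$, and has no edge within any $V_p$. Say $\phi$ \emph{survives} if the current graph $J$ is a subgraph of $F_\phi$.

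Suppose that $J$ has fewer than $dm$ edges. Each edge has at most one end in $V_p$, so more than $m/2=6td^2$ vertices of $V_p$ have degree less than $2d$. Each vertex is within distance 2 of at most $2d+4d^2\leq6d^2$ other vertices. So we may greedily choose $v_1\in V_1,\dots,v_t\in V_t$, each of degree less than $2d$, and pairwise at distance at least 3 in $J$.

Each $F_\phi$ omits at least one of the pairs $v_pv_q$. Hence some pair is omitted for at least a $t^{-2}$ proportion of the survivors. Add this pair to $J$. The stated properties of $J$ are maintained, and the number of survivors is multiplied by at most $1-t^{-2}$. After $dm$ steps, at most $L^{-m}|\Phi|$ survivors remain.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
\label{MainProof}

Theorem~\ref{CSSThm} gives (d) $\Rightarrow$ (c), and (c) $\Rightarrow$ (b) $\Rightarrow$ (a) is immediate. Assume that $\CC$ is not tame, and let $U$ be any non-empty $\CC$-free graph. We construct a $\CC$-free graph that does not embed in $U$.

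Some existentially complete $\CC$-free graph $G$ has a finite set $X_0$ that is contained in no finite closed set. For $n\geq1$, let $y_n$ be the vertex given by Lemma~\ref{RigidityLemma} for $X_{n-1}$, and let $X_n:=X_{n-1}\cup\{y_n\}$. Let $S$ be the disjoint union of $t$ copies of $G$. For $A\subseteq V(G)$, let $\widehat{A}\subseteq V(S)$ be the union of the $t$ copies of $A$. Applying Lemma~\ref{RigidityLemma} to each copy gives the following.
\begin{enumerate}[($\star$)]
\item For each map $\alpha:\widehat{X}_0\to V(U)$, the embeddings of $S$ in $U$ that extend $\alpha$ have at most $K^{tn}$ distinct restrictions to $\widehat{X}_n$.
\end{enumerate}

Let $m$ be given by Lemma~\ref{JumpLemma} for $L:=2K^{3t}$. By Ramsey's theorem, there is an integer $R\geq1$ such that any $R$ vertices of $G$ include an independent set of size $m$. So we may successively choose pairwise disjoint independent sets $I_1,I_2,\dots$ of size $m$, where
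\[
I_i\subseteq\{y_1,\dots,y_{(i-1)m+R}\}.
\]
If $k\geq R$, then $I_1,\dots,I_{2k}$ are contained in $X_{3km}$.

Since $U$ is countable, the maps from $\widehat{X}_0$ to $V(U)$ can be listed as $\alpha_1,\alpha_2,\dots$, possibly with repetition. Fix $j\geq1$ and let $k:=2^jR$. We use $I_{k+1},\dots,I_{2k}$ to rule out $\alpha_j$. Note that distinct values of $j$ use distinct sets $I_i$.

Let $\Phi_k$ be the set of restrictions to $\widehat{X}_{3km}$ of the embeddings of $S$ in $U$ that extend $\alpha_j$. For $i=k+1,\dots,2k$ in turn, proceed as follows. For $\phi\in\Phi_{i-1}$, let $F_\phi$ be the graph on $\widehat{I}_i$ in which $uv$ is an edge whenever $\phi(u)\phi(v)\in E(U)$. This graph is $K_t$-free, since $\phi$ is injective. Apply Lemma~\ref{JumpLemma} to the $t$ copies of $I_i$ to obtain a graph $J_i$, and let $\Phi_i:=\{\phi\in\Phi_{i-1}:J_i\subseteq F_\phi\}$. By ($\star$),
\[
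|\Phi_{2k}|\leq L^{-km}\,K^{3tkm}=2^{-km}<1.
\]
So no embedding of $S\cup J_{k+1}\cup\dots\cup J_{2k}$ in $U$ extends $\alpha_j$.

Let $S^+$ be the union of $S$ and all the graphs $J_i$, taken over all $j$. Then $S^+$ does not embed in $U$. It remains to show that $S^+$ is $\CC$-free.

Call the edges of the graphs $J_i$ \emph{jumps}. They are exactly the edges of $S^+$ between distinct copies of $G$. Suppose that some triangle contains a jump. Then it contains two jumps. These share a vertex, so they belong to the same $J_i$. The third edge has both ends in $\widehat{I}_i$, which is independent in $S$, so it too belongs to $J_i$. This is impossible, since $J_i$ is triangle-free.

Thus no jump is in a triangle. By the hypothesis of the theorem, a copy in $S^+$ of a member of $\CC$ uses no jump. Being connected, it would lie in one copy of $G$. Hence $S^+$ is $\CC$-free. \qed

\section{Excluding Large Blocks}
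\label{Large}

This section proves Theorem~\ref{Blocks}. Section~\ref{Small} reduces the theorem to graphs in which every block is large. Section~\ref{Expansions} describes a construction that keeps one copy of most of $C$, and lets a few vertices move within an infinite graph. Section~\ref{Constructions} applies this construction twice, and Section~\ref{BlocksProof} completes the proof.

\subsection{Removing Small Blocks}
\label{Small}

The corner pruning of Cherlin and Shelah~\cite{CS16} deletes, along with a given branch of $C$, every branch that embeds in it. This may destroy the part of $C$ that we wish to keep. The next lemma uses the same construction, with an extremal argument that avoids this loss.

\begin{lem}
\label{Threshold}
Let $C$ be a finite connected graph, let $\ell\geq3$, and let $H$ be a component of the union of the blocks of $C$ of order at least $\ell$. If there is a weakly universal $C$-free graph, then there is a weakly universal $H$-free graph.
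\end{lem}

\begin{proof}
Each component $D$ of $C-V(H)$ has exactly one neighbour $r$ in $H$. Call $C[V(D)\cup\{r\}]$ a \emph{limb} with \emph{root} $r$. Then $C$ is the union of $H$ and the limbs. The root of a limb lies in only one block of that limb, and by the choice of $H$ this block has order less than $\ell$. For a graph $G$, let $G^+$ be obtained by attaching, at each vertex of $G$, infinitely many copies of each limb by their roots.

We claim that if $G$ is $H$-free, then $G^+$ is $C$-free. Every edge of a copy of $H$ in $G^+$ lies in a block of $G^+$ of order at least $\ell$. So this copy uses no edge from a root into an attached limb. Since it is connected and $G$ is $H$-free, it lies in one attached limb and avoids the root.

For a vertex $x$ of a graph $F$, let $n_i(F,x)$ be the number of copies of $H$ in $F$ that have a vertex within distance $i$ of $x$. Choose $x\in V(C)$ so that the sequence $n_0(C,x),n_1(C,x),\dots$ is lexicographically maximum. Suppose that $\phi$ embeds $C$ in $G^+$.

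If $\phi(x)\in V(G)$, let $x'$ be any vertex of $H$ and let $\rho:=0$. Otherwise $\phi(x)$ lies in a unique attached limb; let $x'$ be the corresponding vertex of $C$, and let $\rho$ be its distance from the root. In the first case, no copy of $H$ is within distance $\rho$ of $\phi(x)$. In the second, every such copy lies in the limb containing $\phi(x)$. Since $\phi$ does not increase distances,
\[
n_i(C,x)\leq n_i(G^+,\phi(x))\leq n_i(C,x')\qquad\text{for }0\leq i\leq\rho.
\]
The second inequality is strict for $i=\rho$, because $H$ itself is at distance $\rho$ from $x'$ in $C$. This contradicts the choice of $x$, and proves the claim.

Now let $U$ be a weakly universal $C$-free graph. Let $U'$ be the subgraph induced by the vertices $u$ such that, for each limb, $U$ contains infinitely many copies of the limb that are rooted at $u$ and otherwise disjoint. A copy of $H$ in $U'$ would extend greedily to a copy of $C$ in $U$, so $U'$ is $H$-free. For every $H$-free graph $G$, there is an embedding of $G^+$ in $U$, and it maps $G$ into $U'$.
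\end{proof}

\subsection{Expansions}
\label{Expansions}

Let $k\geq2$, and let $C$ be a block graph whose blocks all have order at least $k+2$. The construction has the following input:
\begin{itemize}
\item a set $M_0\subseteq V(C)$ with $|M_0|\geq2$, such that $C[M_0]$ is connected and every block of $C$ has $0$, $1$ or $k$ vertices in $M_0$;
\item a $K_{k+1}$-free graph $\Theta_0$ disjoint from $C$;
\item a set $N_B\subseteq V(\Theta_0)$ for each $B\in\TT$, where $\TT$ is the set of blocks of $C$ with $k$ vertices in $M_0$.
\end{itemize}

Start with $M:=M_0$. While some block has exactly one vertex in $M$, add $k-1$ further vertices of this block to $M$. Since $C[M]$ is connected, each step attaches a $k$-clique to $C[M]$ at a single vertex. At the end, each block has $0$ or $k$ vertices in $M$. The graph $C[M]$ is obtained from $C[M_0]$ by attaching a rooted graph, possibly trivial, at each $u\in M_0$. Call this graph the \emph{twig} of $u$. Let $\BB\supseteq\TT$ be the set of blocks that meet $M$. Then
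\begin{equation}
\label{OneBlock}
\text{each component of } C-M \text{ meets at most one block in } \BB.
\end{equation}
Indeed, for distinct $B,B'\in\BB$, some vertex lies on every path from $B$ to $B'$, and this vertex is in $M$ because $C[M]$ is connected.

Let $\Theta$ be obtained from $\Theta_0$ by attaching, at each vertex and for each $u\in M_0$, one copy of the twig of $u$ by its root. So $\Theta$ is $K_{k+1}$-free. For $B\in\BB\setminus\TT$, the clique $B\cap M$ is a block of a twig; let $N_B$ be the union of its copies in the attached twigs. The \emph{expansion} is the graph $G$ obtained from the disjoint union of $C-M$ and $\Theta$ by adding all edges between $B\setminus M$ and $N_B$, for each $B\in\BB$.

The next lemma shows that a copy of $C$ in $G$ has very little freedom.

\begin{lem}
\label{Pinned}
Let $C'$ be a copy of $C$ in $G$. Then there are $k$-cliques $B^*\subseteq N_B$, for $B\in\BB$, such that the blocks of $C'$ are exactly the following sets, one for each block $B$ of $C$:
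\[
F_B:=\begin{cases}(B\setminus M)\cup B^*&\text{if }B\in\BB,\\ B&\text{otherwise.}\end{cases}
\]
The cliques $B^*$ are the blocks of a connected subgraph $\Gamma$ of $\Theta$. Those contained in $\Theta_0$ are the blocks of a connected subgraph $\Gamma_0$ of $\Theta_0$.
\end{lem}

\begin{proof}
Let $F$ be a block of $C'$. It is a clique of size at least $k+2$, so at least two of its vertices are outside $\Theta$. Hence $F\setminus V(\Theta)$ lies in a unique block $B$ of $C$, which we call the \emph{home} of $F$.

Suppose that $F$ contains a vertex $w$ of $\Theta$. Then each vertex of $F\setminus V(\Theta)$ lies in some $B'\in\BB$ with $w\in N_{B'}$. By \eqref{OneBlock}, the block $B'$ is the same for all these vertices, so $B'=B$. Thus $B\in\BB$ and $F\cap V(\Theta)\subseteq N_B$.

It follows in every case that $|F|\leq|B|$. If equality holds, then $F$ has the stated form. In particular, $F$ contains $B\setminus M$, so no other block of $C'$ has home $B$, as it would share two vertices with $F$.

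We show by downward induction on $s$ that the home map is a bijection from the blocks of $C'$ of order $s$ to the blocks of $C$ of order $s$. By induction, each block of $C$ of order greater than $s$ is the home of a block of its own order, and hence of no other block. So each block of $C'$ of order $s$ has a home of order exactly $s$, and these homes are distinct. Since $C'\cong C$, the map is a bijection. This proves the first statement.

By \eqref{OneBlock}, a path in $C'$ that leaves $\Theta$ and later returns does so through two vertices of the same clique $B^*$. This part of the path can be replaced by an edge. So the union $\Gamma$ of the complete graphs on the sets $B^*$ is connected. Each cycle of $\Gamma$ lies in one block of $C'$, so the cliques $B^*$ are the blocks of $\Gamma$. Finally, every path in $\Theta$ with both ends in $\Theta_0$ lies in $\Theta_0$, as does every clique containing an edge of $\Theta_0$. So $\Gamma_0$ is connected.
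\end{proof}

\begin{lem}
\label{Forward}
Let $v\in M_0$, and let $(z_i:i\in\ZZ)$ be distinct vertices of $\Theta_0$. Suppose that for each $i\in\ZZ$ there is a homomorphism $h_i$ from $C[M_0]$ to $\Theta_0$ such that:
\begin{itemize}
\item $h_i(v)=z_i$, and $h_i(B\cap M_0)\subseteq N_B$ for each $B\in\TT$;
\item if two distinct vertices have the same image, then they lie in distinct components of $C-v$, and their image is $z_j$ for some $j>i$.
\end{itemize}
If the expansion $G$ is $C$-free, then $C$ is not tame.
\end{lem}

\begin{proof}
Let $X$ be a finite subset of $V(G)$ containing $z_0$. Let $i$ be maximum with $z_i\in X$. Extend $h_i$ by the identity on $C-M$, and by mapping the twig of each $u\in M_0$ to its copy attached at $h_i(u)$. The result is a homomorphism from $C$ to $G$ that identifies no further pair of vertices. Since $z_i\in X$ and $z_j\notin X$ for $j>i$, it is an $X$-folding. So no finite closed set contains $z_0$.
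\end{proof}

\subsection{Two Constructions}
\label{Constructions}

In the first construction, the obstruction to a copy of $C$ is parity.

\begin{lem}
\label{Parity}
Let $C$ be a block graph with at least two blocks, all of order at least $6$. Then $C$ is not tame.
\end{lem}

\begin{proof}
Let $k:=4$. Let $B_0$ and $B_1$ be distinct blocks with a common vertex $v$. Let $M_0$ consist of $v$ and three further vertices from each of $B_0$ and $B_1$. So $\TT=\{B_0,B_1\}$. Let $\Theta_0$ be the union of the complete graphs on the sets
\[
D_i:=\{z_i,z_{i+1},z_{i+2},w_i\}\qquad(i\in\ZZ),
\]
where the vertices $z_i$ and $w_i$ are all distinct. The sets $D_i$ are the only 4-cliques of $\Theta_0$, and $\Theta_0$ is $K_5$-free. For $p\in\{0,1\}$, let $N_{B_p}$ consist of all the $z_i$, and those $w_i$ with $i\equiv p\pmod 2$. Thus $D_i\subseteq N_{B_p}$ if and only if $i\equiv p\pmod2$.

Suppose that the expansion contains a copy of $C$, and apply Lemma~\ref{Pinned}. The blocks of $\Gamma_0$ are among the sets $D_i$. Now $|D_i\cap D_j|=1$ only if $|i-j|=2$. Since $\Gamma_0$ is connected, the indices of its blocks all have the same parity. But $B_0^*$ has an even index and $B_1^*$ has an odd index. So the expansion is $C$-free.

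For $i\in\ZZ$, let $h_i$ map $B_0\cap M_0$ and $B_1\cap M_0$ bijectively to $D_{i-1}$ and $D_i$, in the order dictated by parity, with $h_i(v)=z_i$. Since $D_{i-1}\cap D_i=\{z_i,z_{i+1}\}$, exactly one pair of vertices is identified. This pair consists of a vertex of $B_0\setminus\{v\}$ and a vertex of $B_1\setminus\{v\}$, and its image is $z_{i+1}$. The result follows from Lemma~\ref{Forward}.
\end{proof}

In the second construction, the obstruction is the number of leaf blocks.

\begin{lem}
\label{Tripod}
A block graph $C$ is not tame if either of the following holds:
\begin{enumerate}[(a)]
\item every block has order at least $4$, and some vertex $v$ is in three blocks;
\item every block has order at least $5$, and some block $Q$ contains three cut-vertices $v_1,v_2,v$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{leg} from a cut-vertex $u$ is the sequence of blocks on a path from $u$ to a leaf block in the block--cut-vertex tree of $C$. In case (a), let $k:=2$, and choose legs $L_1,L_2,L_3$ from $v$ with distinct first blocks. In case (b), let $k:=3$, and choose legs $L_1,L_2,L_3$ avoiding $Q$, from $v_1,v_2,v$ respectively. Let $\TT$ consist of the blocks in these legs, together with $Q$ in case (b). So $\TT$ contains exactly three leaf blocks of $C$.

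Let $M_0$ consist of $k$ vertices from each block in $\TT$, including every vertex that it shares with another block in $\TT$. Let $\Theta_0$ have vertices $(z_i:i\in\ZZ)$, where $z_iz_j$ is an edge whenever $0<|i-j|<k$. Let $N_B:=V(\Theta_0)$ for each $B\in\TT$.

The part of a leg in $M_0$ is a chain of $k$-cliques. It can be embedded in $\Theta_0$ with its starting vertex at any $z_j$, running either to the left or to the right. Define $h_i$ as follows. In case (a), run $L_1$ to the left from $z_i$, and run both $L_2$ and $L_3$ to the right from $z_i$. In case (b), map $v_1,v,v_2$ to $z_{i-1},z_i,z_{i+1}$ respectively. Then run $L_1$ to the left from $z_{i-1}$, run $L_2$ to the right from $z_{i+1}$, and run $L_3$ to the right from $z_i$. In both cases, each identified pair consists of a vertex of $L_2$ and a vertex of $L_3$. These are separated by $v$, and their image is to the right of $z_i$. By Lemma~\ref{Forward}, it suffices to show that the expansion is $C$-free.

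Suppose that the expansion contains a copy $C'$ of $C$, and use the notation of Lemma~\ref{Pinned}. A vertex in two of the cliques $B^*$ is a cut-vertex of $C'$. So is every cut-vertex of $C$ outside $M$.

\smallskip
\emph{Claim 1. $F_B$ is a leaf block of $C'$ for at most two blocks $B\in\TT$.}

Each $B^*$ with $B\in\TT$ is a block of $\Gamma_0$, so it suffices to show that $\Gamma_0$ is a block path. Every vertex of $\Theta_0$ has degree $2(k-1)$, so no vertex is in three blocks of $\Gamma_0$. This settles the case $k=2$. If $k=3$, then each block has the form $\{z_{j-1},z_j,z_{j+1}\}$. The remaining neighbours of $z_j$ are $z_{j-2}$ and $z_{j+2}$, which are not adjacent. So $z_j$ is in no other block of $\Gamma_0$, and no block contains three cut-vertices. This proves Claim 1.

\smallskip
\emph{Claim 2. If $B\notin\TT$ is not a leaf block of $C$, then $F_B$ is not a leaf block of $C'$.}

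If $B\notin\BB$, then all the cut-vertices in $B$ are outside $M$, and we are done. So assume that $B\in\BB\setminus\TT$. Let $r$ be the vertex of $B$ closest to $M_0$, and let $u\neq r$ be a cut-vertex of $C$ in $B$. Since $\Gamma$ is connected, $B^*$ contains a cut-vertex of $C'$. If $u\notin M$, then $u$ is a second one in $F_B$.

Now assume that $u\in M$, and let $B'\neq B$ be a block containing $u$. Then $B'\cap M$ lies in the same twig as $B\cap M$, and avoids its root. For each $A\in\BB$, every $k$-clique in $N_A$ either lies in $\Theta_0$ or is the copy of $A\cap M$ in an attached twig. Since $N_{B'}$ avoids $\Theta_0$, the clique $(B')^*$ is the copy of $B'\cap M$ in some attached twig. Let $D$ be the copy of $B\cap M$ in that twig.

The graph $\Gamma$ contains a path from $(B')^*$ to $\Gamma_0$, and every such path uses an edge within $D$. Since $D$ is a block of $\Theta$ of order $k$, we have $D=A^*$ for some $A\in\BB$. By the description of the $k$-cliques in $N_A$, we have $A=B$. The copies of $u$ and $r$ in $D$ are cut-vertices of $\Gamma$, since they separate the rest of $D$ from $(B')^*$ and from $\Gamma_0$ respectively. So they are cut-vertices of $C'$ in $F_B$. This proves Claim 2.

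\smallskip
By the two claims, $C'$ has fewer leaf blocks than $C$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{Blocks}}
\label{BlocksProof}

Let $\ell\in\{4,5,6\}$, and let $H$ be a component of the union of the blocks of $C$ of order at least $\ell$. By Lemma~\ref{Threshold}, there is a weakly universal $H$-free graph. Every edge of $H$ is in a triangle, so $H$ is tame by Theorem~\ref{Main}. With $\ell=4$, Lemma~\ref{Tripod}(a) gives part (a). With $\ell=5$, the two parts of Lemma~\ref{Tripod} show that $H$ is a block path, which is part (b). With $\ell=6$, Lemma~\ref{Parity} shows that $H$ is a single block, which is part (c). \qed

\section{Final Remarks}

We end with the cases that our methods leave open.

\medskip\textbf{Bridges:}
Let $C$ be a block graph that admits a weakly universal graph. By Lemma~\ref{Threshold} with $\ell=3$ and Theorem~\ref{Main}, every non-trivial 2-edge-connected component of $C$ is tame. Must $C$ itself be tame, unless it is a near-path? Our proof fails here because a jump can serve as a bridge of $C$. Near-paths show that this obstacle is real.

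\medskip\textbf{Small Blocks:}
By Theorem~\ref{Main}, the Pathlike Conjecture for bridgeless block graphs is equivalent to the statement that every tame bridgeless block graph is a block path. By Theorem~\ref{Blocks}(b), any counterexample has a block of order 3 or 4. Lemma~\ref{Pinned} with $k=3$ does not control such blocks, since they can be formed from one vertex of $C-M$ and a clique of $\Theta$.

\end{document}
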